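\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[The Lax Conjecture and the Spectral Shift Function]
{The Lax Conjecture and the Inverse Problem for the Spectral Shift Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

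\begin{abstract}
The Helton--Vinnikov theorem, formerly the Lax conjecture, describes all the
ways in which the eigenvalues of a Hermitian matrix $A_0+\alpha V$ can depend
on $\alpha$. We extend it to self-adjoint operators with an arbitrary spectrum
and to trace class perturbations of arbitrary sign. Namely, we give a necessary
and sufficient condition for a function of the energy and of the coupling
constant to be the spectral shift function of a pair $(A_0+\alpha V,A_0)$. The
operator $A_0$ can be chosen with the smallest spectrum compatible with the
data. As a consequence, every trace class perturbation has, at all couplings
simultaneously, the same spectral shift function as an orthogonal sum of a
nonnegative and a nonpositive one.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $A_0$ and $V$ be Hermitian $n\times n$ matrices. The sum of the negative
eigenvalues of $A_0+\alpha V-\lambda$ is a concave function of the coupling
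constant $\alpha$. This is one of many relations between the spectra at
different couplings, and all of them are encoded in the polynomial
\begin{equation}\label{poly}
p(z,\alpha)=\det(z-A_0-\alpha V).
\end{equation}
It is real, has total degree $n$, contains the term $z^n$, and for real
$\alpha$ has only real roots $z$. Lax \cite{Lax} conjectured that every
polynomial with these properties has the form \eqref{poly}, even with real
symmetric matrices. This follows from a theorem of Helton and Vinnikov
\cite{HV}, as was observed in \cite{LPR}.

Now let $A_0$ be any self-adjoint operator on a separable Hilbert space and
let $V=V^*$ belong to the trace class $\cJ_1$. The role of the eigenvalues is
taken over by Krein's spectral shift function \cite{Krein,Yafaev}. It is the
unique real function in $L^1(\R)$ for which
\begin{equation}\label{krein}
\det\left(I+\alpha V(A_0-z)^{-1}\right)
=\exp\int_\R\frac{\xi(\lambda;A_0+\alpha V,A_0)}{\lambda-z}\,d\lambda
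\end{equation}
for all $z$ in the upper half-plane $\C_+$. Building on \cite{BS}, Kostrykin
\cite{Kostrykin} proved that concavity survives in this setting: the function
\begin{equation}\label{zeta}
\alpha\mapsto\int_{-\infty}^\lambda\xi(\lambda';A_0+\alpha V,A_0)\,d\lambda'
\end{equation}
is concave (see also \cite{GMM}). Further constraints were found much later.
They come from Stahl's proof of the BMV conjecture \cite{Stahl} and from the
work of Hein\"avaara \cite{Heinavaara}; see \cite{PS} for recent results on
the signs of spectral shift functions of higher order.

In this paper we find all the constraints. We call a function
$D:\C_+\times\C\to\C$ \emph{admissible} if

(i) for every real $\alpha$ the function $D(\cdot,\alpha)$ is holomorphic and
has no zeros;

(ii) for every $z\in\C_+$ there is an at most countable family of nonzero
complex numbers $m_j(z)$ such that
\begin{equation}\label{product}
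D(z,\alpha)=\prod_j\left(1+\alpha m_j(z)\right),\qquad
\tau:=\sup_{z\in\C_+}\ \im z\sum_j|m_j(z)|<\infty .
\end{equation}
No regularity of the individual $m_j(z)$ in $z$ is required.

Given real functions $\xi(\cdot,\alpha)\in L^1(\R)$, $\alpha\in\R$, we define a
closed set $\sigma(\xi)\subset\R$ as follows. A point lies outside
$\sigma(\xi)$ if it has a neighborhood on which $\xi(\cdot,\alpha)=0$ a.e.\
for all sufficiently small $\alpha$. If $\xi$ comes from a pair $(A_0,V)$, then
$\sigma(\xi)\subset\spec(A_0)$, since a small perturbation produces no shift
in the interior of a gap.

\begin{introtheorem}\label{Th1}
Let $\xi(\cdot,\alpha)\in L^1(\R)$, $\alpha\in\R$, be real-valued. The following
statements are equivalent.

{\rm(a)} There are self-adjoint operators $A_0$ and $V\in\cJ_1$ on a separable
Hilbert space such that $\xi(\cdot,\alpha)=\xi(\cdot\,;A_0+\alpha V,A_0)$ for
all $\alpha\in\R$.

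{\rm(b)} The function
$\exp\int_\R\xi(\lambda,\alpha)(\lambda-z)^{-1}d\lambda$, $z\in\C_+$,
$\alpha\in\R$, has the form \eqref{product}.

If they hold, then $\|V\|_1=\tau$. The pair can be chosen so that
$\spec(A_0)=\sigma(\xi)$ and both operators are real, i.e., commute with a
common conjugation.
\end{introtheorem}

(For $\xi=0$ we allow the zero Hilbert space.) Condition (b) does not mention
concavity or any other positivity property, and yet it implies all of them. It
is strictly stronger than they are. For instance, one half of the spectral
shift function of the $1\times1$ pair $A_0=0$, $V=1$ satisfies every
homogeneous linear inequality valid for spectral shift functions. It
nevertheless violates (b), because $(1-\alpha/z)^{1/2}$ is not entire in
$\alpha$. The function $1-\alpha^3/z$ shows that the bound in \eqref{product}
cannot be omitted.

We obtain Theorem \ref{Th1} from a more precise result on determinants. For
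admissible $D$ let $\sigma(D)$ be the complement in $\R$ of the set of points
with the following property: there is a disc centered at the point into which
$D(\cdot,\alpha)$ continues holomorphically, with real values on the real
axis, for all sufficiently small real $\alpha$. We will see that $D$ then
continues to $(\C\setminus\sigma(D))\times\C$. For an isolated point $x$ of
$\sigma(D)$ let $k(x)$ be the least $k$ such that $(z-x)^kD(z,\alpha)$ is
holomorphic at $x$ for all $\alpha$. If there is no such $k$ we set
$k(x)=\infty$.

\begin{introtheorem}\label{Th2}
A function $D$ is admissible if and only if
\begin{equation}\label{rep}
D(z,\alpha)=\det\left(I+\alpha V(A_0-z)^{-1}\right)
\end{equation}
with self-adjoint $A_0$ and $V\in\cJ_1$. The operators can be chosen real and
such that
\[
\spec(A_0)=\sigma(D),\qquad \dim\ker(A_0-x)=k(x)\quad
\text{for all isolated }x\in\sigma(D).
\]
In every representation $\|V\|_1=\tau$, and $V\geq0$ if and only if
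$\im m_j(z)>0$ for all $j$ and $z$.
\end{introtheorem}

Thus both the spectrum and the essential spectrum of $A_0$ can be made as
small as the singularities of $D$ permit. If $p$ is a polynomial as in the Lax
conjecture, then $p(z,\alpha)/p(z,0)$ is admissible by G{\aa}rding's theory of
hyperbolic polynomials \cite{Garding}. In this case Theorem \ref{Th2} yields
matrices of size at most $n$, and factors of $p$ independent of $\alpha$ are
restored by $1\times1$ blocks. So the matrix theorem is a special case. We use
it only to make the operators real.

The condition (ii) is inherited by subproducts. This leads to

\begin{introcorollary}\label{Cor1}
For arbitrary self-adjoint $A_0$ and $V\in\cJ_1$ there are self-adjoint
operators $A_\pm$ and trace class operators $V_\pm\geq0$ such that for all
$\alpha\in\R$
\[
\xi(\cdot\,;A_0+\alpha V,A_0)=\xi(\cdot\,;A_++\alpha V_+,A_+)
+\xi(\cdot\,;A_--\alpha V_-,A_-).
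\]
The two summands are uniquely determined, and $V_+\oplus(-V_-)$ has the same
nonzero eigenvalues as $V$.
\end{introcorollary}

This decoupling may require continuous spectrum even if one starts with
matrices. For
$A_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$V=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ we have
\[
D(z,\alpha)=(1+\alpha m(z))(1-\alpha m(z)),\qquad
m(z)=\frac1\pi\int_{-1}^1\frac{d\lambda}{(\lambda-z)\sqrt{1-\lambda^2}},
\]
so the spectra of $A_\pm$ contain $[-1,1]$. The example also shows that the
assertion on $\spec(A_0)$ in Theorem \ref{Th2} cannot be obtained by treating
the two signs separately.

Lax \cite{Lax} showed that convexity of the largest eigenvalue requires only
that the spectra be real, not that the matrices be symmetric; for eigenvalue
sums see \cite{BGLS}. Here is a counterpart for operators.

\begin{introcorollary}\label{Cor2}
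Let $T$ be a closed operator with $\|(T-z)^{-1}\|\leq C/\im z$ on $\C_+$ and
let $W\in\cJ_1$. Neither is assumed to be symmetric. If $T+\alpha W$ has no
spectrum in $\C_+$ for all real $\alpha$, then
\[
\det\left(I+\alpha W(T-z)^{-1}\right)
=\exp\int_\R\frac{\xi(\lambda;A_0+\alpha V,A_0)}{\lambda-z}\,d\lambda,
\qquad z\in\C_+,\ \alpha\in\R,
\]
for a self-adjoint pair with $\|V\|_1\leq C\|W\|_1$. In particular, this
determinant has a real spectral shift function whose integral \eqref{zeta} is
concave.
\end{introcorollary}

Relative trace class perturbations are covered by a projective change of
variables. Let $A_0\geq I$ and let $V\geq0$ be a quadratic form such that
$W=A_0^{-1/2}VA_0^{-1/2}\in\cJ_1$. The perturbation determinant is then
\begin{equation}\label{relative}
D(z,\alpha)=\det\left(I+\alpha W(I-zA_0^{-1})^{-1}\right).
\end{equation}

\begin{introcorollary}\label{Cor3}
A holomorphic function $D$ on $(\C\setminus[1,\infty))\times\C$ has the form
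\eqref{relative} if and only if $D(z,\alpha)\to1$ as $z\to-\infty$ and the
function $\widetilde D(w,\beta)=D(1/w,-\beta/w)$ is admissible, with all
$\im m_j>0$ and $\sigma(\widetilde D)\subset[0,1]$.
\end{introcorollary}

We comment on earlier work. For perturbations of rank one the inverse problem
was solved by Krein \cite{Krein}. Inverse problems at a single value of the
coupling constant are discussed in \cite{GPS}. The dependence of $\xi$ on the
coupling at a fixed energy was studied by Pushnitski \cite{Pushnitski} and by
Azamov \cite{Azamov}, who calls the zeros $-1/m_j$ resonance points. To our
knowledge, no description of the functions $\xi(\lambda,\alpha)$ that occur for
general trace class perturbations was known. The device of conjugating a
companion matrix by a spectral factor, on which Lemma \ref{pencil} rests, is
taken from the proofs of the matrix theorem in \cite{GKVW,Hanselka}; see also
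\cite{BFT}. What we add to it is a trace norm estimate independent of the
dimension, together with a polynomial approximation that keeps the relevant
quantity bounded.

Our results concern one coupling constant and abstract operators. We do not
prescribe the spectral type of $A_0$ inside its essential spectrum, and we do
not claim that $A_0$ can be taken to be a Schr\"odinger operator.

Section \ref{sec2} collects properties of admissible functions. In Section
\ref{sec3} we approximate them by polynomials. The theorems and corollaries
are proved in Section \ref{sec4}. Standard facts on trace ideals and
determinants are taken from \cite{Simon}. For a matrix $T$ we write
$\re T=(T+T^*)/2$ and $\im T=(T-T^*)/2i$.

\section{Admissible Functions}\label{sec2}

In this and the next section $D$ is admissible. By (i) no $m_j(z)$ is real,
and by (ii)
\begin{equation}\label{growth}
|D(z,\alpha)|\leq\exp(\tau|\alpha|/\im z).
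\end{equation}
We use the following observation twice. Suppose a locally bounded function on
$\C_+\times\C$ is entire in $\alpha$, and is holomorphic in $z$ for all
$\alpha$ on a ray issuing from $0$. Then it is jointly holomorphic. Indeed,
its Taylor coefficients at $\alpha=0$ are locally uniform limits of finite
differences taken along the ray. In particular, $D$ is jointly holomorphic. Set
\[
D_\pm(z,\alpha)=\prod_{\pm\im m_j(z)>0}(1+\alpha m_j(z)),\qquad
s_\pm(z)=\sum_{\pm\im m_j(z)>0}m_j(z),
\]
and $\nu(z)=\sum_j|\im m_j(z)|=\im(s_+(z)-s_-(z))$.

\begin{lemma}\label{split}
The functions $D_\pm$ are admissible, the functions $s_\pm$ are holomorphic,
and $\int_\R\nu(x+iy)\,dx\leq\pi\tau$ for all $y>0$.
\end{lemma}

\begin{proof}
For real $\beta$ let
\[
\ell(z,\beta)=\sum_j\log(1+\beta m_j(z))
=\int_0^\beta\frac{\partial_\alpha D(z,\alpha)}{D(z,\alpha)}\,d\alpha ,
\]
with principal logarithms. This function is holomorphic in $z$. For nonreal $m$
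\begin{equation}\label{logint}
\int_\R\frac{|\log(1+\beta m)|}{(1+|\beta|)^3}\,d\beta\leq C|m|.
\end{equation}
Indeed, the numerator is at most $C|\beta m|$ unless $1/2\leq|\beta m|\leq2$.
On the latter set its integral is at most $C/|m|$, while the weight is at most
$C\min(1,|m|^3)$.

If $\pm\im m>0$, then $\log(1+\beta m)$ is holomorphic for
$\pm\im\beta\leq0$. Closing the contour in that half-plane we obtain for $t>0$
\[
g(z,t):=\sum_{\im m_j>0}\frac{m_j(z)^2}{(1-itm_j(z))^2}
=\frac1{\pi i}\int_\R\frac{\ell(z,\beta)}{(\beta+it)^3}\,d\beta .
\]
By \eqref{logint} and the theorems of Fubini and Morera, $g$ is holomorphic in
$z$. For $\im m>0$ we have $|1-itm|\geq\max(1,t|m|)$. Hence the holomorphic
functions
\[
\int_0^tg(z,u)\,du=\sum_{\im m_j>0}\frac{t\,m_j(z)^2}{1-itm_j(z)}
\]
are bounded by $\tau/\im z$ and tend to $is_+(z)$ as $t\to\infty$. So $s_+$ is
holomorphic, and then so is
\[
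D_+(z,-it)=\exp\Big(-its_+(z)+\int_0^t(t-u)g(z,u)\,du\Big).
\]
By the observation above $D_+$ is jointly holomorphic and therefore
admissible. Replacing $\alpha$ by $-\alpha$ gives the claims for $D_-$ and
$s_-$.

Finally, $s_+-s_-$ has nonnegative imaginary part and modulus at most
$\tau/\im z$. It is thus the Cauchy transform of a positive measure of mass at
most $\tau$, which gives the bound for $\nu$.
\end{proof}

We extend $D$ to $\im z<0$ by $D(z,\alpha)=\overline{D(\bar z,\bar\alpha)}$.

\begin{lemma}\label{continue}
$D$ continues holomorphically to $(\C\setminus\sigma(D))\times\C$.
\end{lemma}

\begin{proof}
Let $x\in\R\setminus\sigma(D)$. By Schwarz reflection, $D(\cdot,\alpha)$ is
holomorphic in a disc $|z-x|<d$ for all $\alpha$ in a real interval $J$. Let
$a_k(\alpha)$ be its Taylor coefficients at $z_0=x+id/4$. They are entire, and
by \eqref{growth} $|a_k(\alpha)|\leq(8/d)^ke^{8\tau|\alpha|/d}$.

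The subharmonic functions $u_k=k^{-1}\log|a_k|$ are therefore locally
uniformly bounded above, and $u=\limsup u_k\leq\log(8/d)$ on $\C$. By the
Brelot--Cartan theorem \cite[Section 3.4]{Ransford} the upper semicontinuous
regularization $u^*$ is subharmonic (or $-\infty$) and equals $u$ outside a
polar set. Being bounded above, $u^*$ is constant. On the nonpolar set $J$ we
have $u\leq\log(4/3d)$, so this bound holds everywhere.

By Hartogs' lemma the Taylor series converges locally uniformly for
$|z-z_0|<3d/4$ and $\alpha\in\C$. For $\im z<0$ its sum equals $D$ when
$\alpha\in J$, and hence for all $\alpha$.
\end{proof}

\section{Approximation by Polynomials}\label{sec3}

Let $\cP$ be the set of isolated points $x\in\sigma(D)$ with $k(x)<\infty$ and
let $E=\sigma(D)\setminus\cP$. The set $E$ is closed and contains all finite
accumulation points of $\cP$.

\begin{proposition}\label{approx}
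Let $\cK\subset\C\setminus E$ be compact and let $R,\delta>0$. There are a
monic polynomial $p(z,\alpha)$ in $z$, with coefficients entire in $\alpha$,
and a rational function $w(z)$ with the following properties.

{\rm(a)} $w$ has no poles in $\cK$. Its zeros in $\cK$ are the points
$x\in\cP\cap\cK$, with multiplicities $k(x)$.

{\rm(b)} $|p(z,\alpha)/w(z)-D(z,\alpha)|\leq\delta$ if $z\in\cK$,
$\dist(z,\cP)\geq\delta$, and $|\alpha|\leq R$.

{\rm(c)} For $|\alpha|\leq R$, $\im\alpha\geq0$, the roots $z_j(\alpha)$ of
$p(\cdot,\alpha)$ satisfy
\begin{equation}\label{roots}
\sum_j|\im z_j(\alpha)|\leq\tau\im\alpha+\delta .
\end{equation}
\end{proposition}

The point of \eqref{roots} is that it does not involve the degree of $p$. The
polynomial will be the numerator of a Riemann sum for a Cauchy integral, so we
first study the zeros of such sums.

For complex-valued $\rho\in L^1\cap L^2$ let
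$\cH\rho(x)=\mathrm{p.v.}\int\rho(\lambda)(\lambda-x)^{-1}d\lambda$. Then
\[
F_\pm=1+\cH\rho\pm i\pi\rho
\]
are the boundary values of $1+\int\rho(\lambda)(\lambda-z)^{-1}d\lambda$. Put
\[
\Psi_\rho=\log\max(|F_+|,|F_-|)-\re\cH\rho,\qquad
\Lambda(\rho)=\frac1\pi\int_\R\Psi_\rho(x)\,dx .
\]
The inequality $\log|1+\zeta|\leq\re\zeta+|\zeta|^2/2$ gives
\begin{equation}\label{major}
\Psi_\rho\leq\pi|\rho|+\pi^2|\rho|^2+|\cH\rho|^2\in L^1 ,
\end{equation}
so that $\Lambda(\rho)\in[-\infty,\infty)$ is well defined.

\begin{lemma}\label{riemann}
{\rm(i)} $\Lambda$ is upper semicontinuous on $L^1\cap L^2$.

{\rm(ii)} Let $\rho_n\to\rho$ in $C^2$, all supports lying in a fixed bounded
interval, and let $h_n>0$ tend to zero. Then the zeros of
\[
r_n(z)=1+h_n\sum_{l\in\mathbb{Z}}\frac{\rho_n(lh_n)}{lh_n-z},
\]
counted with multiplicity, satisfy
$\limsup_n\sum_{r_n(z)=0}|\im z|\leq\Lambda(\rho)$.
\end{lemma}

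\begin{proof}
(i) Let $\rho_n\to\rho$ in $L^1\cap L^2$. The majorants in \eqref{major}
converge in $L^1$, and every subsequence has a subsequence along which
$\rho_n$ and $\cH\rho_n$ converge a.e. Now apply Fatou's lemma.

(ii) For $\zeta\in\C$ and $\lambda\in\R$ the integral of
$\log|(x-\zeta)/(x-\lambda)|$ over $[-L,L]$ tends to $\pi|\im\zeta|$ as
$L\to\infty$. Near infinity $\log r_n(z)=c_n/z+O(z^{-2})$ uniformly in $n$.
Hence for large $L$, uniformly in $n$,
\begin{equation}\label{zerosum}
\pi\sum_{r_n(z)=0}|\im z|=\int_{-L}^L\log|r_n(x)|\,dx+O(L^{-1}).
\end{equation}

Fix $L$ so that the supports lie in $[-L,L]$. For $|x|\leq L$ we may restrict
the sum defining $r_n(x)$ to $|lh_n-x|\leq2L$. Write
$\rho_n(lh_n)=[\rho_n(lh_n)-\rho_n(x)]+\rho_n(x)$. The first part gives a
Riemann sum of a Lipschitz function and contributes $\cH\rho_n(x)+O(h_n)$. The
second contributes $-\pi\rho_n(x)\cot\vartheta+O(h_n)$, where
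$\vartheta=\pi x/h_n$. Therefore, uniformly on $[-L,L]$,
\[
2i\sin\vartheta\ r_n(x)=F_-(x)e^{i\vartheta}-F_+(x)e^{-i\vartheta}+o(1).
\]
For every $\eta>0$ and large $n$ it follows that
\[
\log|r_n(x)|\leq\log\left(|F_-(x)e^{2i\vartheta}-F_+(x)|+\eta\right)
-\log|2\sin\vartheta| .
\]
We integrate over $[-L,L]$. As $n\to\infty$, the rapidly varying angle
$\vartheta$ may be replaced by an average over a period, and the last term has
mean zero. Letting $\eta\to0$ and using Jensen's formula we get
\[
\limsup_n\int_{-L}^L\log|r_n|\,dx\leq\int_{-L}^L\log\max(|F_+|,|F_-|)\,dx .
\]
Since $\int_{-L}^L\cH\rho\,dx=O(L^{-1})$, the claim follows from
\eqref{zerosum} as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
We may assume that $\cK$ is symmetric with respect to $\R$. All bounds below
are uniform for $|\alpha|\leq R$.

\emph{Step 1. Smoothing.} Choose $\theta\in C_c^\infty(\R\setminus E)$ with
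$0\leq\theta\leq1$ and $\theta=1$ near $\cK\cap\R$. Fix a real
$x_0\notin\supp\theta$ and set
\[
b(z)=\prod_{x\in\cP\cap\supp\theta}\Big(\frac{z-x}{z-x_0}\Big)^{k(x)} .
\]
The product is finite. By Lemma \ref{continue}, $bD$ is holomorphic on
$U\times\C$ for an open set $U\supset\C_+\cup\supp\theta$. For
$\varepsilon>0$ define
\[
\phi(z)=z+\varepsilon\Big(i-\frac1\pi\int_\R
\frac{\theta(\lambda)\,d\lambda}{\lambda-z}\Big),\qquad z\in\C_+ .
\]
The bracket is smooth on $\overline{\C_+}$, is bounded together with its
derivative, and tends to $i$ at infinity. Its imaginary part is the Poisson
integral of $1-\theta$. Thus $\im\phi(z)\geq\im z$, and $\phi(z)$ is real only
at the real points where $\theta=1$. For small $\varepsilon$ we have
$\phi(\overline{\C_+})\subset U$ and $|\phi'-1|\leq1/2$; in particular $\phi$
is bi-Lipschitz. Put
\[
F(z,\alpha)=b(\phi(z))D(\phi(z),\alpha),\qquad
F(\bar z,\alpha)=\overline{F(z,\bar\alpha)},\qquad z\in\C_+ .
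\]
Given $\eta>0$, we fix $\varepsilon$ so small that also $|F-bD|\leq\eta$ on
$\cK$.

The function $F(\cdot,\alpha)$ is smooth up to the boundary of each
half-plane. By \eqref{growth} and Cauchy's estimate it is bounded together
with its derivative. Its boundary values and its jump
\[
F_\pm(x,\alpha)=F(x\pm i0,\alpha),\qquad
\rho_\alpha=(F_+-F_-)/2\pi i,
\]
are entire in $\alpha$, and $\rho_\alpha(x)=0$ wherever $\theta(x)=1$.

For large $|x|$ the point $\zeta=\phi(x)$ lies on the line
$\im\zeta=\varepsilon$. Comparing the products $\prod(1+\alpha m_j(\zeta))$
and $\prod(1+\alpha\overline{m_j(\zeta)})$ factor by factor we find
\[
|\rho_\alpha(x)|\leq C\left(\nu(\zeta)+|\im b(\zeta)|\right).
\]
Here $\im b(\zeta)=O(x^{-2})$, so the right side is integrable at infinity by
Lemma \ref{split}. Hence the $\rho_\alpha$ have a common majorant in
$L^1\cap L^2$ and depend continuously on $\alpha$ in this space. They are also
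Lipschitz, so their Cauchy integrals are bounded and vanish at infinity. Since
$F(iy,\alpha)\to1$ as $y\to\infty$, Liouville's theorem gives
\begin{equation}\label{cauchy}
F(z,\alpha)=1+\int_\R\frac{\rho_\alpha(\lambda)\,d\lambda}{\lambda-z}.
\end{equation}

\emph{Step 2. The main estimate.} We claim that
\begin{equation}\label{main}
\Lambda(\rho_\alpha)\leq\tau\im\alpha\qquad\text{if }\im\alpha\geq0 .
\end{equation}
Consider on $\C_+$ the functions
\begin{align*}
u(z)&=\log\max\left(|F(z,\alpha)|,|F(z,\bar\alpha)|\right),\\
v(z)&=\log\left|b(\phi(z))\,D_+(\phi(z),\bar\alpha)\,D_-(\phi(z),\alpha)\right| .
\end{align*}
Since $|1+\bar\alpha m|^2-|1+\alpha m|^2=4\im\alpha\im m$, we have $u\leq v$.
The factors in $v$ do not vanish, because the zeros of $D_\pm(z,\cdot)$ lie in
$\pm\C_+$. By Lemma \ref{split}, $v$ is therefore harmonic. For $t>0$ it is
bounded above on $\im z\geq t$, and $v(iy)\to0$ as $y\to\infty$. So on this
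half-plane it equals the Poisson integral of its boundary values. With
$P_y(x)=\pi^{-1}y/(x^2+y^2)$ this gives
\[
\int_\R P_y(x)u(x+it)\,dx\leq v(iy+it).
\]

We may let $t\to0$ by dominated convergence. Indeed, $u$ is bounded above.
Also $F(\cdot,\alpha)$ tends to $1$ at infinity and is a function holomorphic
in $U$ composed with the bi-Lipschitz map $\phi$. So it has finitely many zeros
$\zeta_j$ in $\overline{\C_+}$, and with suitable repetitions
$|F(x+it,\alpha)|\geq c\prod_j\min(1,|x-\re\zeta_j|)$.

Next, $\re\cH\rho_\alpha$ is the boundary value of the bounded harmonic
function $\frac12\re(F(z,\alpha)+F(z,\bar\alpha))-1$. We arrive at
\[
\int_\R P_y\Psi_{\rho_\alpha}\,dx\leq
v(iy)-\tfrac12\re\left(F(iy,\alpha)+F(iy,\bar\alpha)\right)+1 .
\]
At the point $\phi(iy)$ both $b-1$ and $\sum|m_j|$ are $O(y^{-1})$. Up to
$O(y^{-2})$ the right side is thus equal to
\[
\re(\bar\alpha s_++\alpha s_-)-\re\alpha\,\re(s_++s_-)
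=\im\alpha\ \nu(\phi(iy))\leq\frac{\tau\im\alpha}{y}.
\]
Multiply by $y$ and let $y\to\infty$. Since $\pi yP_y$ increases to $1$ and
$\Psi_{\rho_\alpha}$ has an integrable majorant, we obtain \eqref{main}.

\emph{Step 3. Discretization.} Let $\chi\in C_c^\infty(-1,1)$ with
$0\leq\chi\leq1$ and $\chi=1$ near $0$, and set
$\rho^X_\alpha(x)=\chi(x/X)\rho_\alpha(x)$. As $X\to\infty$,
$\rho_\alpha^X\to\rho_\alpha$ in $L^1\cap L^2$ uniformly in $\alpha$. The
half-disc $|\alpha|\leq R$, $\im\alpha\geq0$ is compact. By Lemma
\ref{riemann} (i) and \eqref{main} we can therefore fix $X$ so large that on it
\[
\Lambda(\rho^X_\alpha)\leq\tau\im\alpha+\delta/2 .
\]
We also require that the cutoff changes \eqref{cauchy} by at most $\eta$ on
$\cK$. This is possible because $\cK$ has positive distance from
$\{\theta<1\}$.

Let $N_h$ be the set of points $\lambda\in h\mathbb{Z}$ with $|\lambda|\leq X$
and $\theta(\lambda)<1$. Define
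\[
q(z)=\prod_{\lambda\in N_h}(z-\lambda),\qquad
p(z,\alpha)=q(z)\Big(1+h\sum_{\lambda\in N_h}
\frac{\rho^X_\alpha(\lambda)}{\lambda-z}\Big),\qquad w=qb .
\]
Then (a) holds. If (c) failed for a sequence $h_n\to0$ and points $\alpha_n$,
we could assume $\alpha_n\to\alpha$ and would contradict Lemma \ref{riemann}
(ii). So (c) holds for small $h$. For small $h$ we also have
$|p/q-bD|\leq3\eta$ on $\cK$. This gives (b) if $\eta$ was chosen small enough,
since $|b|$ is bounded below on $\{z\in\cK:\dist(z,\cP)\geq\delta\}$ and $b$
does not depend on $\eta$.
\end{proof}

\section{Construction of the Operators}\label{sec4}

We first show that a polynomial satisfying \eqref{roots} is the characteristic
polynomial of a matrix function that is close in trace norm to a Hermitian
linear one.

\begin{lemma}\label{pencil}
Let $R\geq2$ and let $p(z,\alpha)$ be monic in $z$, with entire coefficients,
and satisfy Proposition \ref{approx} {\rm(c)}. There are Hermitian matrices
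$A$, $V$ and matrices $T(it)$, $0<t\leq1$, such that
$\det(z-T(it))=p(z,it)$ and
\[
\|V\|_1\leq2\tau+\frac{4\delta}R,\qquad
\|T(it)-A-itV\|_1\leq2\delta+4\delta\log\frac1t+\frac{4(\tau R+2\delta)}{R^2}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{\alpha\in\C_+:|\alpha|<R\}$ and let $C(\alpha)$ be the companion
matrix of $p(\cdot,\alpha)$. Every matrix is similar to a triangular one with
arbitrarily small off-diagonal part. Hence for each $\alpha\in\partial\Omega$
there is an invertible $S$ with
\begin{equation}\label{boundary}
\|\im(SC(\alpha)S^{-1})\|_1<\tau\im\alpha+2\delta .
\end{equation}
The same $S$ works at nearby points. So \eqref{boundary} holds on
$\partial\Omega$ with a measurable function $S(\alpha)$ taking finitely many
values.

By the theorem of Wiener and Masani \cite{WM}, a measurable matrix function on
the circle lying between two positive multiples of $I$ equals $Q^*Q$ a.e.,
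where $Q$ and $Q^{-1}$ are bounded and holomorphic in the disc. We transfer
this to $\Omega$ by a conformal map and apply it to $S^*S$. Then $QS^{-1}$ is
unitary a.e.\ on $\partial\Omega$. The bounded holomorphic function
$T=QCQ^{-1}$ has characteristic polynomial $p$, and
$\|\im T\|_1\leq\tau\im\alpha+2\delta$ a.e.\ on $\partial\Omega$.

Write $\im T=H_1+H_2$, where $H_1$ and $H_2$ are the harmonic extensions of
the boundary values on the diameter and on the arc, respectively. Then
$\|H_1\|_1\leq2\delta$ and $\|H_2\|_1\leq\tau R+2\delta$. By odd reflection
$H_2$ is harmonic in the full disc. Its Fourier expansion reads
\[
H_2(\alpha)=\sum_{k\geq1}B_k\im\alpha^k,\qquad B_k=B_k^*,\qquad
\|B_k\|_1\leq2(\tau R+2\delta)R^{-k}.
\]
The holomorphic function $T_1=T-\sum_kB_k\alpha^k$ has imaginary part $H_1$.
For $0<r<t\leq1$ we have
\[
T_1'(it)=\frac{i}{\pi r}\int_0^{2\pi}H_1(it+re^{i\vartheta})e^{-i\vartheta}d\vartheta ,
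\]
whence $\|T_1'(it)\|_1\leq4\delta/t$. The claim follows with $A=\re T_1(i)$ and
$V=B_1$.
\end{proof}

The next lemma is a weak form of a result of Kahan \cite{Kahan}.

\begin{lemma}\label{kahan}
Let $A$ be a Hermitian matrix and $W$ an arbitrary one. The eigenvalues of $A$
and of $A+W$ can be paired so that paired eigenvalues differ by at most
$3\|W\|_1$.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis $A+W=Z+N$ with $Z$ diagonal and $N$ strictly
upper triangular. The decomposition $\im W=\im Z+\im N$ is orthogonal in the
Hilbert--Schmidt norm. Hence $\|\im Z\|_2$ and $\|\re N\|_2=\|\im N\|_2$ are at
most $\|W\|_1$. Now apply Weyl's inequality to $A-\re Z=\re N-\re W$.
\end{proof}

\begin{lemma}\label{limit}
Let $A_n$, $V_n$ be Hermitian matrices with $\|V_n\|_1\leq C$. There are a
subsequence, self-adjoint operators $A_0$ and $V\in\cJ_1$ on a separable
Hilbert space, and a holomorphic function $\gamma$ such that on $\C_+\times\C$
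\[
\det\left(I+\alpha V_n(A_n-z)^{-1}\right)\to
e^{\alpha\gamma(z)}\det\left(I+\alpha V(A_0-z)^{-1}\right).
\]
If for large $n$ the matrix $A_n$ has at most $k$ eigenvalues in an open
interval $J$, then the spectral projection of $A_0$ for $J$ has rank at most
$k$. If the matrices are real, then $A_0$ and $V$ are real.
\end{lemma}

\begin{proof}
Write $V_n=Y_nv_nY_n^*$. Here $v_n$ is the diagonal operator on $\ell^2$ whose
entries are the eigenvalues of $V_n$ in order of decreasing modulus, followed
by zeros. The contraction $Y_n$ maps the basis vectors to corresponding
orthonormal eigenvectors, or to zero. The $j$th entry of $v_n$ has modulus at
most $C/j$.

Pass to a subsequence along which these entries converge to those of some
$v\in\cJ_1$, and along which all matrix elements of the measures
$Y_n^*E_{A_n}(\cdot)Y_n$ converge vaguely. The limit is a positive
operator-valued measure with total mass at most $I$. By Naimark's theorem it
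equals $Y^*E_{A_0}(\cdot)Y$, with a self-adjoint $A_0$ on a space $\fH$ and a
contraction $Y:\ell^2\to\fH$. We may assume that the vectors $f(A_0)Yc$ with
$f\in C_c(\R)$, $c\in\ell^2$ span a dense subspace. Set $V=YvY^*$.

The operators $M_n(z)=Y_n^*(A_n-z)^{-1}Y_n$ are bounded by $1/\im z$ and
converge weakly to $M(z)=Y^*(A_0-z)^{-1}Y$. By dominated convergence
$|v_n|^{1/2}$ and $\sign(v_n)|v_n|^{1/2}$ converge in the Schatten class
$\cJ_4$. Consequently
\[
K_n=\sign(v_n)|v_n|^{1/2}M_n|v_n|^{1/2}\to K=\sign(v)|v|^{1/2}M|v|^{1/2}
\]
in Hilbert--Schmidt norm. Hence the regularized determinants
$\det(I+\alpha K_n)e^{-\alpha\tr K_n}$ converge to that of $K$. By Montel's
theorem we may assume that $\tr K_n(z)-\tr K(z)\to\gamma(z)$. This proves the
first claim.

The Gram matrix of finitely many vectors $f_j(A_0)Yc_j$ with $f_j\in C_c(J)$ is
the limit of the Gram matrices of the vectors $f_j(A_n)Y_nc_j$. It therefore
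has rank at most $k$, which proves the second claim.

In the real case we choose $Y_n$ real. Then
$f(A_0)Yc\mapsto\bar f(A_0)Y\bar c$ defines a conjugation commuting with $A_0$
and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
\emph{Necessity.} Let $D$ be given by \eqref{rep}. Condition (i) holds because
$A_0+\alpha V$ is self-adjoint for real $\alpha$. The product formula holds
with $m_j(z)$ the nonzero eigenvalues of $V(A_0-z)^{-1}$, and Weyl's inequality
gives $\tau\leq\|V\|_1$.

As $y\to\infty$, $-iyV(A_0-iy)^{-1}\to V$ in trace norm. So the nonzero
eigenvalues of $V$ are determined by $D$: with their multiplicities, they are
the nonzero limits of the numbers $-iy\,m_j(iy)$. This shows that
$\tau\geq\|V\|_1$, and that $V\geq0$ if all $\im m_j>0$. Conversely, if
$V\geq0$, then the $m_j$ are eigenvalues of the dissipative operator
$V^{1/2}(A_0-z)^{-1}V^{1/2}$, and they are not real.

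Clearly $\sigma(D)\subset\spec(A_0)$. At an isolated eigenvalue of $A_0$ the
order of the pole of $D$ does not exceed the multiplicity.

\emph{Sufficiency.} Let $D$ be admissible. Take compact sets
$\cK_n\subset\C\setminus E$ such that every compact subset of $\C\setminus E$
lies in all but finitely many of them. Apply Proposition \ref{approx} and
Lemma \ref{pencil} with $\cK=\cK_n$, $R=n$, $\delta=1/n$, $n\geq2$. We obtain
$p_n,w_n,T_n,A_n,V_n$ with
\begin{equation}\label{close}
\|V_n\|_1\leq2\tau+1,\qquad \|T_n(it)-A_n-itV_n\|_1\to0\quad(0<t\leq1),
\end{equation}
and $p_n/w_n\to D$ locally uniformly on $(\C\setminus\sigma(D))\times\C$.

We claim that $D_n(z,\alpha)=\det(I+\alpha V_n(A_n-z)^{-1})$ converges to $D$.
These functions form a normal family on $\C_+\times\C$. Let $D_\infty$ be the
limit of a subsequence and fix $z\in\C_+$. By \eqref{close} and the trace norm
continuity of the determinant, along this subsequence
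\[
\frac{w_n(z)}{\det(z-A_n)}\cdot\frac{p_n(z,it)}{w_n(z)}
=\det\left(I+(T_n(it)-A_n)(A_n-z)^{-1}\right)\to D_\infty(z,it).
\]
For small $t$ the first factor on the left thus tends to
$D_\infty(z,it)/D(z,it)$. This ratio is therefore independent of $t$, and it
tends to $1$ as $t\to0$. Hence $D_\infty=D$.

Next we locate the eigenvalues of $A_n$. Let $x\in\R\setminus E$, and put
$k(x)=0$ if $x\notin\sigma(D)$. Choose $d>0$ so that the disc $|z-x|\leq d$
contains no point of $\sigma(D)$ other than $x$. Fix $t\in(0,1]$ so small that
$(2\tau+1)t<d/6$ and $|D(z,it)-1|\leq1/2$ for $|z-x|=d$. By the argument
principle, for large $n$ the polynomial $p_n(\cdot,it)$ has as many zeros in
the disc as $w_n$, namely $k(x)$. These are the eigenvalues of $T_n(it)$
there. By \eqref{close}, $\|T_n(it)-A_n\|_1<d/6$ for large $n$. Lemma
\ref{kahan} shows that $A_n$ has at most $k(x)$ eigenvalues in
$(x-d/2,x+d/2)$.

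By the matrix theorem \cite{HV,LPR} quoted in the Introduction, we may now
replace $A_n,V_n$ by real symmetric matrices with the same polynomial
\eqref{poly}. This changes neither $D_n$ nor the eigenvalues of $A_n$ and
$V_n$. Lemma \ref{limit} yields a real pair $(A_0,V)$ with
\[
D(z,\alpha)=e^{\alpha\gamma(z)}\det\left(I+\alpha V(A_0-z)^{-1}\right).
\]
Both $D(z,\cdot)$ and the determinant are products of the form
\eqref{product}, and they have the same zeros. So they coincide, and
\eqref{rep} holds.

Moreover, every $x\in\R\setminus E$ has a neighborhood for which the spectral
projection of $A_0$ has rank at most $k(x)$. Thus $\spec(A_0)\subset\sigma(D)$
and $\dim\ker(A_0-x)\leq k(x)$ for isolated $x$. The opposite inclusion and
inequality were noted in the first part of the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By \eqref{krein} and Theorem \ref{Th2}, (a) implies (b). If (b) holds, the
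product defines an admissible function $D$, since (i) is automatic for an
exponential. Let $(A_0,V)$ be the pair provided by Theorem \ref{Th2}. The
uniqueness of the representation \eqref{krein} gives (a). Finally,
$\sigma(D)\subset\sigma(\xi)\subset\spec(A_0)=\sigma(D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Let $D$ be given by \eqref{rep}. By Lemma \ref{split} and Theorem \ref{Th2},
$D_\pm(z,\pm\alpha)$ are the determinants of pairs $(A_\pm,V_\pm)$ with
$V_\pm\geq0$. The formula follows from $D=D_+D_-$. In any such decomposition
the sign criterion of Theorem \ref{Th2} forces the two factors to be $D_+$ and
$D_-$. The last claim holds because $D$ determines the nonzero eigenvalues of
the perturbation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
The determinant has no zeros for $z\in\C_+$ and real $\alpha$. By Weyl's
inequality it satisfies \eqref{product} with $\tau\leq C\|W\|_1$. Apply Theorem
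\ref{Th2}, and then \cite[Theorem 1]{Kostrykin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor3}]
For $0\leq B\leq I$ and $0\leq W\in\cJ_1$ the identities
\[
D(z,\alpha)=\det\left(I+\alpha W(I-zB)^{-1}\right),\qquad
\widetilde D(w,\beta)=\det\left(I+\beta W(B-w)^{-1}\right)
\]
are equivalent. By Theorem \ref{Th2} such $B$ and $W$ exist exactly when
$\widetilde D$ has the stated properties. As $z\to-\infty$, $D(z,\alpha)$ then
tends to $\det(I+\alpha WP)$, where $P$ is the projection onto $\ker B$.

If $B=A_0^{-1}$, then $P=0$ and the limit is $1$. Conversely, if the limit is
$1$, then $\tr WP=0$, and so $WP=0$. We may thus restrict both operators to
$(\ker B)^\perp$ and take $A_0=B^{-1}$.
\end{proof}

\end{document}
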